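\documentclass[leqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[The Bogomolov--Gieseker inequality on $\PP$ via free resolutions]
{The generalized Bogomolov--Gieseker inequality on $\PP$ via free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

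\begin{abstract}
Macr\`i proved that tilt-semistable complexes on $\PP$ satisfy the bound on the third
Chern character conjectured by Bayer, Macr\`i and Toda.
We deduce this bound from a convexity property of the twists in a three-term resolution
by sums of line bundles.
The proof starts from the definition of tilt-stability at a single point and uses no
wall-crossing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bayer, Macr\`i and Toda \cite{BMT} defined tilt-stability for two-term complexes on a
smooth projective threefold, and conjectured an upper bound for the third Chern character
of tilt-semistable objects.
Where it holds, this generalized Bogomolov--Gieseker inequality produces Bridgeland
stability conditions.
This note gives a short direct proof of it for $\PP$.
The definitions are recalled in Section~\ref{subsec:tilt}.

\begin{Thm}[{Macr\`i \cite[Theorem 1.1]{Macri}}]\label{thm:main}
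Let $\alpha>0$ and $\beta$ be real numbers, and let $E\in\Coh^\beta(\PP)$ be
$\nu_{\alpha,\beta}$-semistable with $\nu_{\alpha,\beta}(E)=0$. Then
\[
\ch_3^\beta(E)\le\frac{\alpha^2}{6}\ch_1^\beta(E).
\]
\end{Thm}

Macr\`i reduces to small $\alpha$ by wall-crossing, and then compares a second tilt of
$\Coh(\PP)$ with the heart of an exceptional collection.
The shortest earlier proof that we know has the same two stages.
Bayer, Macr\`i and Stellari \cite[Section 5]{BMS} reduce, by induction on the discriminant,
to objects that stay stable as $\alpha\to0$, and Li \cite[Section 2]{Li:Fano} treats such
objects by Serre duality and Riemann--Roch.
Both proofs rest on the deformation theory of tilt-stability, on Jordan--H\"older
filtrations along walls, and on the inequality $\overline{\Delta}_H\ge0$ for
tilt-semistable complexes.

None of these results is used here, and there is no induction or limit.
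Besides basic facts on sheaves and t-structures, we need only the classical
Bogomolov--Gieseker inequality and the Auslander--Buchsbaum formula.

The idea is the following. Put $b=\beta+\alpha$.
Semistability excludes maps $\OO(k)\to E$ with $k>b$, so $E$ has a resolution
$F_2\to F_1\to F_0$ by sums of line bundles $\OO(k)$ with $k\le b$.
All the shifts $F_i[1]$ lie in the abelian category $\Coh^b(\PP)$.
There, up to a harmless boundary term, $F_1[1]$ is filtered by $F_2[1]$, $E$ and $F_0[1]$.
Hence, for the slope $\ch_2^b/\ch_1^b$, the Harder--Narasimhan polygon of $F_1[1]$ lies
under that of $F_2[1]\oplus E\oplus F_0[1]$.
This is a one-parameter family of inequalities between the twists $k$, which we prove
directly in Proposition~\ref{prop:convex}.
Their integral is Theorem~\ref{thm:main}.

Several ingredients are borrowed.
The resolution comes from Horrocks' method of killing cohomology \cite{Horrocks}.
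The comparison of polygons goes back to Shatz \cite{Shatz}, and we write it with the test
functions of majorization theory \cite{HLP}.
Polygons at a boundary point of the space of stability conditions were used by Feyzbakhsh
\cite{Fey} and Li \cite{Li:quintic} to bound spaces of sections.
On $\mathbb{P}^2$, subcomplexes of minimal free resolutions are related to destabilizing
objects in \cite{LLR}.
The estimates of Section~\ref{subsec:endpoint} are forms of two known facts: line bundles
are tilt-stable \cite[Proposition 7.4.1]{BMT}, and semistability persists along a
semicircular wall (\cite{Maciocia}, \cite[Lemma 4.3]{BMS}).
We prove what we need of both.
As far as we know, Proposition~\ref{prop:convex} and its use to bound $\ch_3$ are new.

On an arbitrary threefold the inequality is now known up to a correction term
\cite{LLPZ, OpenAI}, by quite different methods; see also \cite{CF}.
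Our argument is special to $\PP$, but it gives an exact formula for the difference of the
two sides. In Section~\ref{sec:application} we use this formula to describe when equality
holds.

\subsection*{Notation}
We work over $\mathbb{C}$, and write $\HH^i(N)$ for the cohomology sheaves of
$N\in\Db(\PP)$.
Using the hyperplane class $H$, we regard the components of $\ch$ and of
$\ch^\beta=e^{-\beta H}\ch$ as real numbers.
For a real polynomial $f=\sum_{i=0}^3c_ix^i$ we set
\[
\pair{f}{N}:=\sum_{i=0}^3 i!\,c_i\ch_i(N).
\]
This is linear in $f$ and additive in $N$, and
\[
\pair{f}{\OO(k)}=f(k),\qquad \pair{(x-\beta)^i}{N}=i!\ch_i^\beta(N).
\]
The letter $k$ always denotes an integer, and $u_+:=\max(u,0)$.

\section{The slope estimates}\label{sec:estimates}

After recalling tilt-stability, we extract from it the two statements used later,
Lemma~\ref{lem:vanishing} and Proposition~\ref{prop:sub}.

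\subsection{Tilt stability}\label{subsec:tilt}

The slope of a sheaf is $\mu=\ch_1/\ch_0$, with $\mu=+\infty$ for torsion sheaves.
By \emph{the slopes} of a sheaf we mean those of its Harder--Narasimhan factors.
For $\beta\in\R$, let $\TT_\beta$ consist of the sheaves with all slopes $>\beta$, and
$\FF_\beta$ of those with all slopes $\le\beta$.
They form a torsion pair, so by \cite{HRS}
\[
\Coh^\beta(\PP):=\{N:\ \HH^{-1}(N)\in\FF_\beta,\ \HH^0(N)\in\TT_\beta,\
\HH^i(N)=0\text{ for }i\ne-1,0\}
\]
is the heart of a bounded t-structure. We abbreviate it to $\Coh^\beta$.
The function $\ch_1^\beta$ is non-negative on this category. For $\alpha>0$ put
\[
\nu_{\alpha,\beta}:=\frac{\ch_2^\beta-\frac{\alpha^2}{2}\ch_0}{\ch_1^\beta},
\]
with value $+\infty$ when the denominator vanishes.

\begin{Def}
An object $E\in\Coh^\beta$ is \emph{$\nu_{\alpha,\beta}$-semistable} if
$\nu_{\alpha,\beta}(I)\le\nu_{\alpha,\beta}(E/I)$ whenever $0\ne I\subsetneq E$ in
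$\Coh^\beta$.
\end{Def}

Every estimate below comes from the classical inequality for sheaves.

\begin{Thm}[{Bogomolov--Gieseker; see \cite[Theorem 7.3.1]{HL}}]
A torsion-free slope-semistable sheaf $G$ on $\PP$ satisfies
$\ch_1(G)^2\ge2\ch_0(G)\ch_2(G)$.
\end{Thm}

If such a $G$ has slope $\mu$, then $\pair{x-\mu}{G}=0$, and the theorem says that
$\pair{(x-\mu)^2}{G}\le0$.
So $\pair{f}{G}\le\ch_0(G)f(\mu)$ for every monic quadratic $f$.
For any torsion-free sheaf $G$, with Harder--Narasimhan factors of ranks $r_i$ and slopes
$\mu_i$, we obtain
\begin{equation}\label{eq:BG}
\pair{f}{G}\le\sum_i r_if(\mu_i)\qquad\text{for every monic quadratic }f.
\end{equation}

\subsection{Passing to the endpoint $\beta+\alpha$}\label{subsec:endpoint}

From now on $\alpha$, $\beta$ and $E$ are as in Theorem~\ref{thm:main}, and
$\nu:=\nu_{\alpha,\beta}$. Set
\[
a:=\beta-\alpha,\qquad b:=\beta+\alpha,\qquad
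Z_t(N):=\pair{(x-t)(x-b)}{N}\quad(t\in\R).
\]
Since $(x-a)(x-b)=(x-\beta)^2-\alpha^2$, we have $\nu=Z_a/(2\ch_1^\beta)$.
Thus $Z_a(E)=0$ and $\ch_1^\beta(E)>0$.
We use semistability in its usual form
\begin{equation}\label{eq:ss}
\nu(I)\le0,\quad\text{and hence}\quad Z_a(I)\le0,\qquad
\text{for all }0\ne I\subset E\text{ in }\Coh^\beta.
\end{equation}
To check this, suppose that $0<\nu(I)\le\nu(E/I)$.
The two slopes are not both infinite, so $Z_a(I)>0$ and $Z_a(E/I)<0$.
This forces $\ch_1^\beta(E/I)=0$.
But then $\HH^0(E/I)$ has dimension at most one and all slopes of $\HH^{-1}(E/I)$ equal
$\beta$, so $Z_a(E/I)\ge0$ by \eqref{eq:BG}, a contradiction.

\begin{Lem}\label{lem:vanishing}
If $k>b$, then $\Hom(\OO(k),E)=0$.
\end{Lem}

\begin{proof}
Let $K$ and $I$ be the kernel and image in $\Coh^\beta$ of a nonzero map $\OO(k)\to E$.
Then $K$ is a sheaf in $\TT_\beta$, and the exact sequence
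$0\to\HH^{-1}(I)\to K\to\OO(k)$ shows that its slopes lie in $(\beta,k]$.
As $k>b$, there is $\lambda>0$ such that
\[
f:=(x-a)(x-b)-2\lambda(x-\beta)
\]
vanishes at $k$. Since $f(\beta)<0$, we have $f\le0$ on $[\beta,k]$.
By \eqref{eq:BG}, $\pair{f}{I}=-\pair{f}{K}\ge0$.
Hence $\nu(I)\ge\lambda$, contradicting \eqref{eq:ss}.
\end{proof}

We want to view $E$ in $\Coh^b$, which requires a small adjustment.
Let $G$ be the largest quotient of $\HH^0(E)$ lying in $\FF_b$, and define $E'$ by the
exact triangle
\begin{equation}\label{eq:Eprime}
E'\to E\to G.
\end{equation}
Then $\HH^{-1}(E')=\HH^{-1}(E)\in\FF_\beta$ and $\HH^0(E')\in\TT_b$, so $E'$ lies in both
$\Coh^\beta$ and $\Coh^b$.
The slopes of $G$ lie in $(\beta,b]$.
Hence \eqref{eq:Eprime} is a short exact sequence in $\Coh^\beta$, and $Z_a(G)\ge0$ by
\eqref{eq:ss}.
By \eqref{eq:BG}, all slopes of $G$ must equal $b$. Therefore
\begin{equation}\label{eq:ch1}
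\ch_1^b(E')=\ch_1^b(E).
\end{equation}

\begin{Prop}\label{prop:sub}
For every $t\in\R$ the following hold.
\begin{itemize}
\item[(i)] If $k\le b$ and $S\subset\OO(k)[1]$ in $\Coh^b$, then
$Z_t(S)\le(k-t)_+\,(b-k)$.
\item[(ii)] If $S\subset E'$ in $\Coh^b$, then $Z_t(S)\le(a-t)_+\ch_1^b(E)$.
\end{itemize}
\end{Prop}

\begin{proof}
If $S\subset N$ in $\Coh^b$, then $0\le\ch_1^b(S)\le\ch_1^b(N)$.
So if $Z_c(S)\le0$ for some $c\in\R$, then
\[
Z_t(S)=Z_c(S)+(c-t)\ch_1^b(S)\le(c-t)_+\ch_1^b(N).
\]
By \eqref{eq:ch1} and $\ch_1^b(\OO(k)[1])=b-k$, it suffices to show $Z_k(S)\le0$ in (i),
and $Z_a(S)\le0$ in (ii).

(i) The quotient of $\OO(k)[1]$ by $S$ has the form $P[1]$ with $P\in\FF_b$, and the
sequence $\OO(k)\to P\to\HH^0(S)\to0$ is exact.
As $\HH^0(S)\in\TT_b$, the slopes of $P$ lie in $[k,b]$.
Since $Z_k(\OO(k))=0$, inequality \eqref{eq:BG} gives $Z_k(S)=Z_k(P)\le0$.

(ii) Let $Q=E'/S$ in $\Coh^b$, and let $K$ be the largest subsheaf of $\HH^{-1}(Q)$ lying
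in $\TT_\beta$.
The slopes of $K$ lie in $(\beta,b]$, so $Z_a(K)\le0$ by \eqref{eq:BG}.
The cone of $K[1]\to Q$ lies in $\Coh^\beta$.
So does $S$, because $\HH^{-1}(S)\subset\HH^{-1}(E')$.
Taking cohomology of the triangle $S\to E'\to Q$ with respect to $\Coh^\beta$, we get an
exact sequence $0\to K\to S\to E'$ in $\Coh^\beta$.
Thus $S/K$ is a subobject of $E$ there, and $Z_a(S)=Z_a(K)+Z_a(S/K)\le0$ by \eqref{eq:ss}.
\end{proof}

\section{The resolution argument}\label{sec:resolution}

In this section we prove Theorem~\ref{thm:main}.
The geometry of $\PP$ enters through the next lemma, a version of the syzygy theorem for
$E$. Its proof closes the section.

\begin{Lem}\label{lem:resolution}
There are a sheaf $A\in\FF_b$, an exact triangle $A\to F_0\to E$, and an exact sequence of
sheaves $0\to F_2\to F_1\to A\to0$, where each $F_i$ is a finite, possibly empty, direct
sum of line bundles $\OO(k)$ with $k\le b$.
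\end{Lem}

Let $n_k$ be the multiplicity of $\OO(k)$ in $F_0\oplus F_2$ minus its multiplicity in
$F_1$. Then
\begin{equation}\label{eq:betti}
\pair{f}{E}=\sum_k n_kf(k)\qquad\text{whenever }\deg f\le3.
\end{equation}

\begin{Prop}\label{prop:convex}
For every $t\in\R$,
\[
g(t):=(a-t)_+\ch_1^b(E)+\sum_k n_k\,(k-t)_+\,(b-k)\ \ge\ 0.
\]
\end{Prop}

\begin{proof}
The objects $A[1]$ and $F_i[1]$ lie in $\Coh^b$.
By \eqref{eq:Eprime}, the degree-zero cohomology of $E$ with respect to $\Coh^b$ is $E'$.
Lemma~\ref{lem:resolution} therefore gives exact sequences in $\Coh^b$
\[
0\to F_2[1]\to F_1[1]\to A[1]\to0,\qquad 0\to E'\to A[1]\to F_0[1].
\]
So any subobject $S\subset F_1[1]$ has a three-step filtration whose factors embed in
$F_2[1]$, $E'$ and $F_0[1]$.
Refine it by filtering $F_2$ and $F_0$ one summand at a time.
The result has one factor inside $E'$, and one factor inside $\OO(k)[1]$ for each summand
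$\OO(k)$ of $F_0\oplus F_2$.
Since $Z_t$ is additive, Proposition~\ref{prop:sub} gives
\[
Z_t(S)\le(a-t)_+\ch_1^b(E)+\sum_{\OO(k)\text{ in }F_0\oplus F_2}(k-t)_+\,(b-k).
\]
Now let $S$ be the sum of the summands $\OO(k)[1]$ of $F_1[1]$ with $k>t$. Then
\[
Z_t(S)=\sum_{\OO(k)\text{ in }F_1}(k-t)_+\,(b-k),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $s$ smaller than $a$ and than every $k$ with $n_k\ne0$.
For $c\ge s$ we have $2\int_s^\infty(c-t)_+\,dt=(c-s)^2$. Hence, by \eqref{eq:betti},
\begin{align*}
2\int_s^\infty g(t)\,dt
&=(a-s)^2\pair{x-b}{E}-\pair{(x-s)^2(x-b)}{E}\\
&=-\pair{(x-a)(x-b)(x+a-2s)}{E}.
\end{align*}
As $\pair{(x-a)(x-b)}{E}=Z_a(E)=0$, we may replace the factor $x+a-2s$ by $x-\beta$.
The cubic then becomes $(x-\beta)^3-\alpha^2(x-\beta)$, and we obtain
\begin{equation}\label{eq:defect}
\frac{\alpha^2}{6}\ch_1^\beta(E)-\ch_3^\beta(E)=\frac13\int_s^\infty g(t)\,dt.
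\end{equation}
The right-hand side is non-negative by Proposition~\ref{prop:convex}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resolution}]
Write $H^i_*(N):=\bigoplus_j\Hom(\OO(-j),N[i])$.
This is a graded module over the homogeneous coordinate ring of $\PP$, with
finite-dimensional graded pieces.

By Lemma~\ref{lem:vanishing}, $H^0_*(E)$ vanishes in degrees $j<-b$.
By Serre vanishing, it agrees with $H^0_*(\HH^0(E))$ in large degrees.
It is therefore finitely generated.
Homogeneous generators define a map $F_0\to E$ that is surjective on $H^0_*$, where $F_0$
is a sum of line bundles $\OO(k)$ with $k\le b$.
In particular $F_0\to\HH^0(E)$ is surjective.
So in the exact triangle $A\to F_0\to E$ the object $A$ is a sheaf.
It is an extension of a subsheaf of $F_0$ by $\HH^{-1}(E)$, so $A\in\FF_b$.
Surjectivity on $H^0_*$ and $H^1_*(F_0)=0$ give $H^1_*(A)=0$.

Since $A\in\FF_b$, we have $\Hom(\OO(k),A)=0$ for $k>b$, and we can repeat the
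construction with $A$ in place of $E$.
This gives $0\to F_2\to F_1\to A\to0$, with $F_1$ of the required form, $F_2\in\FF_b$ and
$H^1_*(F_2)=0$. Moreover $H^2_*(F_2)\cong H^1_*(A)=0$.

It remains to see that $F_2$ splits; its twists are then at most $b$, as $F_2\in\FF_b$.
This is Horrocks' criterion, whose proof does not need $F_2$ to be locally free.
The module $M=H^0_*(F_2)$ is finitely generated, as above.
Its local cohomology at the irrelevant ideal $\mathfrak m$ satisfies
$H^0_{\mathfrak m}(M)=H^1_{\mathfrak m}(M)=0$ and
$H^{i+1}_{\mathfrak m}(M)=H^i_*(F_2)=0$ for $i=1,2$ \cite[Appendix 4]{Eisenbud}.
Thus $M$ is zero or has depth $4$, and it is free by the Auslander--Buchsbaum formula
$\operatorname{pd}M+\operatorname{depth}M=4$ \cite[Section 19.3]{Eisenbud}.
\end{proof}

\section{An application}\label{sec:application}

Formula \eqref{eq:defect} also identifies the Chern characters for which
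Theorem~\ref{thm:main} is sharp.

\begin{Cor}
Let $E$ be as in Theorem~\ref{thm:main}.
Equality holds if and only if $\ch(E)$ is an integral combination of the $\ch(\OO(k))$
with $k\in\{\beta-\alpha,\beta+\alpha\}\cap\mathbb{Z}$.
In particular, the inequality is strict when neither $\beta-\alpha$ nor $\beta+\alpha$ is
an integer.
\end{Cor}

\begin{proof}
Such a combination gives equality, because the cubic $(x-\beta)^3-\alpha^2(x-\beta)$
vanishes at $a$ and $b$.
Conversely, suppose that equality holds.
The function $g$ is continuous and non-negative, so it vanishes on $[s,\infty)$ by
\eqref{eq:defect}.
At an integer $k\ne a$ its derivative jumps by $n_k(b-k)$.
Hence $n_k=0$ for $k\notin\{a,b\}$.
The last assertion follows because $\ch(E)\ne0$.
\end{proof}

\begin{Ex}
Let $E$ be the ideal sheaf of a point and let $\beta=-\alpha$, so that $b=0$ and
$\ch_1^b(E)=0$.
The Koszul complex $\OO(-3)\to\OO(-2)^{\oplus3}\to\OO(-1)^{\oplus3}$ gives
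\[
g(t)=3(-1-t)_+-6(-2-t)_++3(-3-t)_+ .
\]
The graph of $g$ is a triangle of height $3$ over $[-3,-1]$, so the right-hand side of
\eqref{eq:defect} equals $1$.
This agrees with $\ch_1^\beta(E)=\alpha$ and $\ch_3^\beta(E)=\frac{\alpha^3}{6}-1$.
\end{Ex}

\end{document}
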